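\documentclass[11pt,letterpaper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\WW}{\mathbb W}
\newcommand{\V}{\mathcal V}
\newcommand{\LT}{\mathsf L}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\one}{\mathbf 1}
\newcommand{\olam}{\overline\lambda}

\title{A short proof of the sharp asymptotics of the disconnection time of large cylinders}
\author{Claude}
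\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Li, Liu and Wang on the time that a simple or biased random walk takes to disconnect $(\Z/N\Z)^d\times\Z$, $d\ge2$. Its only non-classical input, shared with the original proof, is the sharpness of the phase transition for the vacant set of random interlacements. We use boxes of side $N^{o(1)}$, in which a single density bound replaces all couplings between the walk and interlacements. The argument applies to the drift $N^{-d\alpha}$ for every $\alpha>0$, and so also settles the range $\alpha\le1/d$ that had been left open.
\end{abstract}

\setcounter{section}{-1}
\tableofcontents

\section{Introduction}

A random walk on the cylinder $(\Z/N\Z)^d\times\Z$, $d\ge2$, eventually cuts it in two. Dembo and Sznitman \cite{DS06} showed that for simple random walk this happens at a time $T_N=N^{2d+o(1)}$. By comparing the trace with random interlacements, Sznitman \cite{Szn09a,Szn09b} proved that $T_N$ has exact order $N^{2d}$ and obtained an upper bound that was expected to be sharp. Windisch \cite{Win08} added a vertical drift $N^{-d\alpha}$ and found that small values of $\alpha$ make $T_N$ stretched exponential. Li, Liu and Wang \cite{LLW24} then identified the limit law of $T_N/N^{2d}$ for $\alpha\ge1$ and the leading order of $\log T_N$ for $1/d<\alpha<1$.

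Their proof combines an isoperimetric argument, soft local times, occupation-time bounds for interlacements and a chain of nine couplings, and is then adapted to the biased walk. The alternative sketched in their appendix treats simple random walk only and still rests on that chain. Here we prove the full result without any of these tools.

\smallskip
Let $\T=(\Z/N\Z)^d$ and $\EE=\T\times\Z$, with nearest-neighbour edges. Fix $\alpha\in(0,\infty]$ and put $\Delta=N^{-d\alpha}$, so that $\Delta=0$ when $\alpha=\infty$. The walk starts at $0$. It steps up with probability $\frac{1+\Delta}{2d+2}$, down with probability $\frac{1-\Delta}{2d+2}$, and in each horizontal direction with probability $\frac1{2d+2}$. A finite set \emph{disconnects} $\EE$ if, for large $a$, no path in its complement joins $\T\times\{-a\}$ to $\T\times\{a\}$. The disconnection time $T_N$ is the number of steps after which the trace first disconnects $\EE$.

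Let $\LT^\mu(v,s)$ be the jointly continuous local time, at position $v$ and time $s$, of a Brownian motion with drift $\mu$. We write $\WW$ for the underlying probability and set
\[
\zeta^\mu(u)=\inf\Big\{s\ge0:\sup_{v\in\mathbb R}\LT^\mu(v,s)\ge u\Big\}.
\]
Finally, $u_*\in(0,\infty)$ is the percolation threshold of the vacant set of random interlacements on $\Z^{d+1}$, the model introduced in \cite{Szn10}.

\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $d\ge2$. As $N\to\infty$, the following convergences hold in law:
\begin{align}
\frac{T_N}{N^{2d}}&\Longrightarrow\zeta^0\Big(\frac{u_*}{\sqrt{d+1}}\Big), &&1<\alpha\le\infty;\label{eq:weak}\\
\frac{T_N}{N^{2d}}&\Longrightarrow\zeta^{\frac1{\sqrt{d+1}}}\Big(\frac{u_*}{\sqrt{d+1}}\Big), &&\alpha=1;\label{eq:crit}\\
\frac{\log T_N}{N^{d(1-\alpha)}}&\Longrightarrow\frac{u_*}{d+1}, &&0<\alpha<1.\label{eq:strong}
\end{align}
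\end{theorem}

For $\alpha>1/d$ this is \cite[Theorems 0.2 and 0.3]{LLW24}. It also yields the tail bound of \cite[Theorem 0.1]{LLW24}, because $\zeta^0(u)$ has no atoms.\footnote{If $\zeta^0(u)=s$, the local time at time $s$ at the current position equals $u$. By time reversal this local time has the law of $\LT^0(0,s)$, which is continuous.} The range $0<\alpha\le1/d$ is posed as an open problem in \cite[Section 9]{LLW24}, where a change of behaviour at $\alpha=1/d$ is anticipated. By \eqref{eq:strong}, the leading order of $\log T_N$ does not change there.

Apart from textbook facts, we use only the sharpness theorem of Duminil-Copin, Goswami, Rodriguez, Severo and Teixeira \cite{DGRST23}, which is also an input of \cite{LLW24} and is recalled as Theorem~\ref{thm:sharp}. No earlier result on the cylinder is needed, nor is the strong local uniqueness of \cite{GRS25}.

\subsection{Sketch of proofs}

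The average time per site that the walk spends in a box acts as an interlacement level. The box should be passable if this average is below $u_*$, and blocked if it is above. Three observations turn this into a proof.

\emph{Very small boxes suffice.} We take boxes of side about $L=e^{\sqrt{\log N}}$. Only $O(L^{d-1})$ excursions into a box matter. Each has density at most $1+O(L^{-d})$ with respect to an interlacement trajectory, whatever the past and in spite of the drift. Comparing all of them with independent trajectories therefore costs a factor at most $2$ per box.

\emph{Sprinkling can be done outside the walk.} Gluing local clusters needs two nested vacant sets. We get the smaller one by deleting an independent interlacement of low level from the vacant set of the walk. Neighbouring boxes then refer to the same two sets, and their excursions never have to be matched.

\emph{A few columns suffice.} For $\alpha\ge1$, one column of passable boxes prevents disconnection. For $\alpha<1$ we need the exponential cost of blocking a slab. We use about $N^d\Delta/\log^dN$ columns, each of which must contain an impassable box. There are so few columns that the choice of these boxes has negligible entropy. Yet the boxes together are about as costly to fill as a whole horizontal layer, and Kac's moment formula gives the exact constant.

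\smallskip
Several ideas come from earlier work. Selecting one box per column and counting excursions through occupation times is Sznitman's strategy in $\Z^d$ \cite{Szn17}, where clusters are also glued by sprinkling. The fence of blocked boxes is from \cite{Szn09a}. Reversing the drift and repeating trials, for the upper bound when $\alpha<1$, follows \cite[Sections 7 and 9]{LLW24}. Excursions across wide annuli are compared directly with independent ones in \cite{DPRZ06,BS08}, and a density comparison underlies the recent short proof \cite{Li26} of a disconnection bound in $\Z^d$. That sparse small obstacles can act like a solid one is the ``crushed ice'' effect \cite{RT75}.

\subsection{Organization of the article}

Section~\ref{sec:prelim} fixes notation and lists the facts that we quote. Section~\ref{sec:vertical} concerns the vertical motion. Section~\ref{sec:geom} defines good and blocked boxes, and Section~\ref{sec:atypical} shows that the occupation time of a box tells which of the two it is. Section~\ref{sec:occ} estimates occupation times. Theorem~\ref{thm:main} is proved in Section~\ref{sec:end}.

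Throughout, $\delta\in(0,(u_*\wedge1)/10)$ is fixed; it is sent to $0$ at the very end. Positive constants $c,C$ may depend on $d,\alpha,\delta$ and change from line to line. All estimates are claimed for large $N$ only.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Notation}

We write points of $\EE$ as $x=(y,z)$ and call $z$ the height. Distances and diameters refer to the $\ell^\infty$-norm, $B(x,\ell)$ is the closed ball of radius $\ell$, and $[\cdot]$ is the integer part. We use the scales
\[
L=\big[e^{\sqrt{\log N}}\big],\qquad r=L^{d+1},\qquad R=L^{2d+1}.
\]
Every power of $\log N$ is $L^{o(1)}$ and every power of $L$ is $N^{o(1)}$. In particular $e^{-L^c}$ is smaller than any power of $1/N$, and $\Delta L^C\to0$. We put $B_x=B(x,4L)$ and $B=B_0$. Balls of radius at most $R+1$ in $\EE$ are identified with balls in $\Z^{d+1}$.

\subsection{Random walk on cylinders and lattices}

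From now on the walk $X_t=(Y_t,Z_t)$ runs in continuous time with unit jump rate, so that its $d+1$ coordinates are independent. Its law from $x$ is $P_x$, and $P=P_0$. For $t\in[0,\infty]$ let $V_t$ be the set of sites not visited up to time $t$, and let
\[
\lambda_t(x)=\frac1{|B|}\int_0^t\one\{X_s\in B_x\}\,ds,\qquad
\olam_t(z)=\frac1{(8L+1)N^d}\int_0^t\one\{|Z_s-z|\le4L\}\,ds .
\]
These are the average times per site in a box and in a horizontal layer. Let $\tau_N$ be the disconnection time of $X$, so that $T_N$ is the number of jumps up to time $\tau_N$. A disconnecting set meets all $N^d$ vertical lines, hence $T_N\ge N^d-1$. By the law of large numbers $\tau_N/T_N\to1$ in probability, and we may use either time.

Let $w_t$ be the transition function of the symmetric walk on $\Z$ with jump rate $1/(d+1)$. It is even, non-increasing on $\mathbb N$, and $w_t(0)\le Ct^{-1/2}$. By Fourier expansion, the transition function of $Y$ satisfies
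\begin{equation}\label{eq:torus}
|p_t(y,y')-N^{-d}|\le Ct^{-d/2}e^{-ct/N^2}.
\end{equation}
Define $\gamma\sim\Delta$ by $e^{2\gamma}=(1+\Delta)/(1-\Delta)$, and put $q_t(z)=e^{-\gamma z}P[Z_t=z]$. Then $q_t$ equals $w_{t\sqrt{1-\Delta^2}}$ times a factor at most $1$. Since $Z$ has speed $\Delta/(d+1)$, we have for $\Delta>0$
\begin{equation}\label{eq:q}
q_t(z)\le q_t(0)\le Ct^{-1/2},\qquad\sum_zq_t(z)\le1,\qquad\int_0^\infty q_t(0)\,dt=\frac{d+1}\Delta .
\end{equation}

Let $\mathsf P_x$ be the law of simple random walk on $\Z^{d+1}$ with unit jump rate, $g$ its Green function, and $H_B$ the entrance time in $B$. The equilibrium measure $e_B(x)$, $x\in B$, is the probability of never being in $B$ after the first jump. Its mass is $\capa(B)$, and $\overline e_B=e_B/\capa(B)$. We use the following facts from \cite[Sections 4.3 and 6.5]{LL10}. First, for $x'\in B$,
\begin{equation}\label{eq:cap}
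\capa(B)\asymp L^{d-1},\qquad\sum_xe_B(x)g(x,x')=1,\qquad\sum_{x\in B}g(x',x)\le CL^2 .
\end{equation}
Second, for $|x|_\infty\ge r$ and $x'\in B$,
\begin{equation}\label{eq:hit}
\mathsf P_x[H_B<\infty]\asymp(L/|x|_\infty)^{d-1},\qquad
\mathsf P_x[X_{H_B}=x'\mid H_B<\infty]\le(1+CL/r)\,\overline e_B(x').
\end{equation}
We also use Kac's moment formula \cite[Theorem 3.3.2]{MR06}. If $A$ is the total time spent in a set $F$ by a Markov chain with Green function $G$, then
\begin{equation}\label{eq:kac}
E_x[A^k]=k!\sum_{x_1,\dots,x_k\in F}G(x,x_1)G(x_1,x_2)\cdots G(x_{k-1},x_k).
\end{equation}

\subsection{Random interlacements}

Under $\PP$, let $(\V^u)_{u\ge0}$ be the decreasing family of vacant sets of random interlacements on $\Z^{d+1}$; see \cite{Szn10,DRS14}. Its law is translation invariant. The set $\V^u\cap B$ is distributed as the part of $B$ missed by a Poisson$(u\capa(B))$ number of independent walks of law $\mathsf P_{\overline e_B}$. If $\widehat\V^\delta$ is an independent copy of $\V^\delta$, then $(\V^v\cap\widehat\V^\delta,\V^v)$ has the law of $(\V^{v+\delta},\V^v)$.

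\begin{theorem}[{\cite[Theorem 1.2]{DGRST23}}]\label{thm:sharp}
For $\ell\ge1$, each of the following events has probability at least $1-Ce^{-\ell^c}$, with constants depending only on $d$ and on the levels involved.
\begin{enumerate}
\item[(i)] For $u>u_*$: no path in $\V^u$ joins $0$ to the inner boundary of $B(0,\ell)$.
\item[(ii)] For $0<u<u_*$: the set $\V^u\cap B(0,\ell)$ has a cluster of diameter at least $\ell/5$.
\item[(iii)] For $0<v<u<u_*$: any two clusters of $\V^u\cap B(0,\ell)$ of diameter at least $\ell/10$ are connected in $\V^v\cap B(0,2\ell)$.
\end{enumerate}
\end{theorem}

\section{Analysis of the vertical component}\label{sec:vertical}

\subsection{The case \texorpdfstring{$\alpha\ge1$}{alpha at least 1}}

Put $\mu=0$ if $\alpha>1$, and $\mu=1/\sqrt{d+1}$ if $\alpha=1$.

\begin{proposition}\label{prop:BM}
Fix $s>0$ and let $t=sN^{2d}$. Both $\max_z\olam_t(z)$ and $\max_{|z|>R}\olam_t(z)$ converge in law to $\sqrt{d+1}\,\sup_v\LT^\mu(v,s)$.
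\end{proposition}

\begin{proof}
We use Stone's embedding \cite{Sto63}. Let $W$ be a Brownian motion with drift $N^d\gamma$ and local time $\LT$. From a point of the grid $N^{-d}\Z$, it reaches the next grid point above before the next one below with probability $(1+\Delta)/2$. The local time gathered at the starting point by then is independent of the exit side, and is exponential with mean $N^{-d}\Delta/\gamma$ (read $\Delta/\gamma=1$ if $\Delta=0$). Put
\[
\kappa=(d+1)\gamma/\Delta,\qquad A(s')=\kappa N^d\sum_{z\in\Z}\LT(zN^{-d},s').
\]
Then $N^dW$, time-changed by the right-continuous inverse of $A$, has the law of $Z$. Up to time $A(s')$ this process spends time $\kappa N^d\LT(zN^{-d},s')$ at height $z$.

Now $\kappa\to d+1$ and $N^d\gamma\to\mu_0:=\mu\sqrt{d+1}$. By the Cameron--Martin formula, we can arrange that $W$ agrees on $[0,s]$ with a Brownian motion of drift $\mu_0$, with probability tending to $1$. The local time of the latter is continuous and compactly supported on $\mathbb R\times[0,s]$. Hence, in probability, $N^{-2d}A(s')\to(d+1)s'$ uniformly in $s'\le s$, and
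\[
\sup_z\big|\olam_t(z)-(d+1)\LT^{\mu_0}\big(zN^{-d},s/(d+1)\big)\big|\to0 .
\]
Since $R=o(N^d)$, both maxima converge to $(d+1)\sup_v\LT^{\mu_0}(v,s/(d+1))$. Brownian scaling gives the stated form.
\end{proof}

\subsection{The strong bias case}

Let $0<\alpha<1$. The first lemma will confine disconnection to slabs of height $J=N^{4d+1}$. Call $z$ a \emph{junction} if the walk, over all time, visits at most one site of $\T\times\{z\}$. At a junction, the set $V_\infty\cap(\T\times\{z\})$ is connected.

\begin{lemma}\label{lem:junction}
For every $a\in\Z$, the interval $(a,a+J]$ contains a junction with probability at least $1-e^{-N^d}$.
\end{lemma}

\begin{proof}
Let $h=N^{2d}$. The walk ever descends $h$ below its starting height with probability $e^{-2\gamma h}$. This settles the case $a<-h$. Otherwise $(a,a+J]$ contains $h$ non-negative multiples of $h$. Call such a multiple $z$ successful if, on first reaching height $z$, the walk makes its next jump upwards and then reaches $z+h$ before returning to $z$. These events are independent, and each has probability at least $\frac{1+\Delta}{2d+2}(1-e^{-2\gamma})=\frac\Delta{d+1}$. A successful $z$ is a junction unless the walk returns to it from $z+h$. So there is no junction with probability at most $e^{-\Delta h/(d+1)}+he^{-2\gamma h}\le e^{-N^d}$.
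\end{proof}

The second lemma gives a way of filling a layer. Let $\widetilde P$ be the law of the walk from $0$ whose upward and downward rates are exchanged at heights above $z_0=4R$. Its components $Y$ and $Z$ are still independent. Fix $u>0$, let $k=[uN^d/(2d+2)]$, and let $\sigma$ be the time of the $k$-th jump of $Z$ from $z_0$ to $z_0+1$.

\begin{lemma}\label{lem:reflect}
Every event $E\subseteq\{\sigma<\infty\}$ determined by the walk up to time $\sigma$ satisfies $P[E]=e^{-2\gamma(k-1)}\widetilde P[E]$. Under $\widetilde P$, both $\olam_\sigma(2R)\to u$ and $\sigma/N^{3d}\to0$ in probability.
\end{lemma}

\begin{proof}
A jump from a height above $z_0$ contributes $e^{2\gamma}$ to $dP/d\widetilde P$ if it goes up, and $e^{-2\gamma}$ if it goes down. Other jumps contribute $1$. Each of the $k-1$ completed sojourns above $z_0$ has one more downward than upward jump, which gives the first claim.

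Under $\widetilde P$, the chain $Z$ has a reversible measure $\pi$ with $\pi(z)=\pi(2z_0+1-z)=e^{-2\gamma(z_0-z)}$ for $z\le z_0$. Its mass is at most $C/\Delta$. The jumps from $z_0$ to $z_0+1$ cut $Z$ into an initial piece and i.i.d.\ cycles, and a cycle spends mean time $\pi(z)(2d+2)/(1+\Delta)$ at $z$. The initial piece lasts $(z_0+1)(d+1)/\Delta$ on average. Hence $\widetilde E[\sigma]\le C(k+R)/\Delta=o(N^{3d})$.

Let $I=[2R-4L,2R+4L]$. As $\gamma R\to0$, the mean time in $I$ per cycle is $(1+o(1))(2d+2)(8L+1)$. By the gambler's ruin estimate, the Green function of $Z$ killed at $z_0+1$ is at most $CR$ on $I$. By \eqref{eq:kac}, the time spent in $I$ during a cycle, or during the initial piece, has second moment at most $C(LR)^2=N^{o(1)}$. Chebyshev's inequality now gives $\olam_\sigma(2R)\to u$.
\end{proof}

\section{A geometric argument}\label{sec:geom}

\begin{definition}
Let $x\in\Z^{d+1}$ and $V'\subseteq V\subseteq\Z^{d+1}$. The pair $(V',V)$ is \emph{linked} at $x$ if
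\begin{itemize}
\item $V'\cap B(x,L)$ contains a connected set of diameter at least $L/5$, and
\item any two connected subsets of $V'\cap B(x,2L)$ of diameter at least $L/5$ are connected in $V\cap B_x$.
\end{itemize}
A deterministic set $V$ is \emph{good} at $x$ if
\[
\PP\big[(V\cap\V^\delta,V)\text{ is not linked at }x\big]\le N^{-5d}.
\]
It is \emph{blocked} at $x$ if no path in $V$ joins $x$ to the inner boundary of $B_x$.
\end{definition}

Being good or blocked depends only on $V\cap B_x$ and is preserved by translations. Both notions therefore make sense for subsets of $\EE$.

\begin{lemma}\label{lem:geom}
Let $V\subseteq\EE$ and $y\in\T$.
\begin{enumerate}
\item[(i)] If $0\le b-a\le N^{5d}/2$ and $V$ is good at $(y,z)$ for all $z\in[a-L,b+L]$, then $V$ contains a path from height $a$ to height $b$.
\item[(ii)] If $V$ is blocked at all points of some height $z$, then $V$ contains no path from below $z-4L$ to above $z+4L$.
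\end{enumerate}
\end{lemma}

\begin{proof}
For (i), view the column $\bigcup_zB_{(y,z)}$ as a subset of $\Z^{d+1}$. There are fewer than $N^{5d}$ points $(y,z)$ to consider. By a union bound, some realization of $\V^\delta$ makes $(V\cap\V^\delta,V)$ linked at all of them. For each $z$, choose a connected set $K_z\subseteq V\cap\V^\delta\cap B((y,z),L)$ of diameter at least $L/5$. Both $K_z$ and $K_{z+1}$ lie in $B((y,z),2L)$, so they are connected in $V$. Thus $V$ connects $K_{a-L}$ to $K_{b+L}$.

For (ii), such a path would visit a point $x$ of height $z$ and then leave $B_x$.
\end{proof}

\section{Unlikeliness of atypical boxes}\label{sec:atypical}

This section contains the whole comparison between the walk and interlacements. Its result is the following.

\begin{proposition}\label{prop:local}
For each $x\in\EE$ with $0\notin B(x,R)$ there is an event ``$x$ is atypical'' with these properties.
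\begin{enumerate}
\item[(i)] If $B(x_1,R),\dots,B(x_n,R)$ are disjoint and avoid $0$, then
\[
P[x_1,\dots,x_n\text{ are all atypical}]\le e^{-nL^c}.
\]
The same holds under $\widetilde P$ if these balls lie below height $4R$.
\item[(ii)] If $x$ is not atypical, $\lambda_t(x)\le u_*-4\delta$, and either $X_t\notin B(x,R)$ or $t=\infty$, then $V_t$ is good at $x$.
\item[(iii)] If $x$ is not atypical and $\lambda_t(x)\ge u_*+4\delta$, then $V_t$ is blocked at $x$.
\end{enumerate}
\end{proposition}

We first treat independent trajectories, then a single excursion of the walk, and finally combine the two.

\subsection{Independent trajectories}

The \emph{mark} of a piece of trajectory is the vector $\omega\in[0,\infty)^B$ of the times it spends at the sites of $B$. Let $\nu$ be the law of the mark of the entire trajectory under $\mathsf P_{\overline e_B}$, and put
\[
m=[(u_*+2\delta)\capa(B)]\le CL^{d-1}.
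\]
Given marks $\omega_1,\dots,\omega_k$ with $0\le k\le m$, let $V^{(k)}$ be the set of sites of $B$ where all of them vanish, and let $\lambda^{(k)}$ be the average of $\omega_1+\dots+\omega_k$ over $B$. We say that $(\omega_1,\dots,\omega_k)$ \emph{fails} if one of the following holds:
\begin{enumerate}
\item[(a)] $|\lambda^{(k)}-k/\capa(B)|>\delta$;
\item[(b)] $k\le(u_*-2\delta)\capa(B)$ and $V^{(k)}$ is not good at $0$;
\item[(c)] $k=m$ and $V^{(k)}$ is not blocked at $0$.
\end{enumerate}

\begin{lemma}\label{lem:iid}
For i.i.d.\ marks $\omega_1,\dots,\omega_m$ of law $\nu$, the probability $p$ that some initial segment fails is at most $e^{-L^c}$.
\end{lemma}

\begin{proof}
Since $m\le CL^{d-1}$, it is enough to treat each $k$ separately. By \eqref{eq:cap} and \eqref{eq:kac}, the total mass of a mark has mean $|B|/\capa(B)$ and $j$-th moment at most $j!(CL^2)^j$. By Bernstein's inequality, (a) has probability at most $2e^{-cL^{d-1}}$.

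Let $v=k/\capa(B)$. A Poisson variable of mean $k$ equals $k$ with probability at least $c/\sqrt m$. So the law of $V^{(k)}$ is at most $C\sqrt m$ times the law of $\V^v\cap B$, and it suffices to bound (b) and (c) for $\V^v$. In case (c) we have $v\ge u_*+\delta$, and Theorem~\ref{thm:sharp}(i) at level $u_*+\delta$ applies. In case (b), Markov's inequality gives
\[
\PP[\V^v\text{ is not good at }0]\le N^{5d}\,\PP\big[(\V^{v+\delta},\V^v)\text{ is not linked at }0\big].
\]
Choose consecutive multiples $v_1,v_2$ of $\delta/2$ with $v<v_1<v_2\le v+\delta$. Then
\[
\V^{u_*-\delta}\subseteq\V^{v+\delta}\subseteq\V^{v_2}\subseteq\V^{v_1}\subseteq\V^v .
\]
Hence the pair is linked whenever Theorem~\ref{thm:sharp}(ii) holds with $(\ell,u)=(L,u_*-\delta)$ and Theorem~\ref{thm:sharp}(iii) holds with $(\ell,u,v)=(2L,v_2,v_1)$. Only finitely many levels occur, so the right-hand side is at most $CN^{5d}e^{-L^c}$, uniformly in $v$.
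\end{proof}

\subsection{A density bound for one excursion}

An \emph{excursion} at $x$ runs from an entrance in $B(x,r)$ to the next exit from $B(x,R)$; the following excursion starts at the next entrance in $B(x,r)$. Its mark records the times spent at the sites of $B_x$, which we identify with $B$.

\begin{lemma}\label{lem:density}
Let $\omega$ be the mark of an excursion at $x$ that starts from $x'$, where $|x'-x|_\infty=r$. The law of $\omega$ conditioned on $\omega\ne0$ is at most $(1+\varepsilon)\nu$, with $\varepsilon=CL^{-d}$.
\end{lemma}

\begin{proof}
Take $x=0$. An excursion with $a$ upward and $b$ downward jumps has $|a-b|\le2R$. Its density with respect to simple random walk is therefore
\[
(1+\Delta)^a(1-\Delta)^b\le e^{2\Delta R}=:1+\eta .
\]
Let $\rho=\mathsf P_{x'}[H_B<\infty]$ and $\rho'=\sup_{x''\notin B(0,R)}\mathsf P_{x''}[H_B<\infty]$. By \eqref{eq:hit} and $\Delta L^C\to0$, both $\rho'$ and $\eta$ are at most $CL^{-d}\rho$. Applying the density bound to the event $\{\omega=0\}$ gives
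\[
P_{x'}[\omega\ne0]\ge\mathsf P_{x'}[\omega\ne0]-\eta\ge\rho-\rho'-\eta\ge(1-CL^{-d})\rho .
\]
After the excursion, simple random walk never returns to $B$ with conditional probability at least $1-\rho'$. In that case $\omega$ is the mark $\omega_\infty$ of its entire trajectory. So for a measurable set $A$ of non-zero marks, \eqref{eq:hit} yields
\[
P_{x'}[\omega\in A]\le\frac{1+\eta}{1-\rho'}\,\mathsf P_{x'}[\omega_\infty\in A]\le(1+CL^{-d})\,\rho\,\nu(A).
\]
Dividing the two estimates proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{prop:local}}

List in order the non-zero marks of the excursions at $x$; the list may be finite. We call $x$ \emph{atypical} if some initial segment of this list, of length at most $m$, fails.

\smallskip
(i) For a sequence $\boldsymbol\omega$ of $k\le m$ marks, append $m-k$ independent marks of law $\nu$. Let $\varphi(\boldsymbol\omega)$ be $(1+\varepsilon)^{m-k}$ times the probability that some initial segment of the resulting sequence fails. For a longer sequence, let $\varphi$ take into account the first $m$ marks only. Then
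\[
\varphi(\boldsymbol\omega)=(1+\varepsilon)\int\varphi(\boldsymbol\omega,\omega')\,\nu(d\omega')\qquad\text{for }k<m .
\]
The excursions at $x_1,\dots,x_n$ occupy disjoint time intervals, and each starts at distance exactly $r$ from its centre. Let $\Phi_j$ be the product over $i$ of $\varphi$ evaluated at the list of $x_i$, once $j$ excursions in total have been completed. If there is no $j$-th excursion, put $\Phi_j=\Phi_{j-1}$.

An excursion either changes no list or appends one mark to one list. By Lemma~\ref{lem:density} and the strong Markov property at its starting time, $(\Phi_j)$ is a non-negative supermartingale. Since $\varepsilon m\to0$, we have $\Phi_0=((1+\varepsilon)^mp)^n\le(2p)^n$. If all the $x_i$ are atypical, then $\Phi_j\ge1$ for some $j$. The maximal inequality and Lemma~\ref{lem:iid} give (i). Only the jump rates inside the balls $B(x_i,R)$ were used, so the argument also applies to $\widetilde P$.

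\smallskip
(ii) No excursion at $x$ is in progress at time $t$. Let $k$ be the length of the list at that time. If $k\ge m$, then $\lambda_t(x)\ge\lambda^{(m)}>u_*$ because (a) does not hold, contrary to the assumption. So $k<m$, and $k/\capa(B)\le\lambda_t(x)+\delta\le u_*-3\delta$. As (b) does not hold, $V_t\cap B_x=V^{(k)}$ is good.

\smallskip
(iii) Since (a) does not hold, $\lambda^{(k)}\le u_*+3\delta$ for every initial segment of length $k\le m$. Hence at least $m$ excursions with non-zero mark are complete by time $t$. Thus $V_t\cap B_x\subseteq V^{(m)}$, which is blocked because (c) does not hold. \qed

\section{Occupation times of boxes}\label{sec:occ}

\subsection{One box}

A box receives its fair share of the time spent in its layer, whatever the vertical motion does.

\begin{proposition}\label{prop:regular}
Let $x=(y,z)\in\EE$. Under $P$ or $\widetilde P$, with probability at least $1-6e^{-L^{1/4}}$,
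\[
|\lambda_t(x)-\olam_t(z)|\le2L^{-1/8}\big(1+\lambda_t(x)+\olam_t(z)\big)\qquad\text{for all }t\in[0,\infty).
\]
\end{proposition}

\begin{proof}
Write $B_x=B'\times I$ with $B'\subseteq\T$. Let $f_1$ and $f_2$ be the uniform probability densities on $B_x$ and on $\T\times I$, and put $f=f_1-f_2$. Then $\lambda_t(x)-\olam_t(z)=\int_0^tf(X_s)\,ds$ and
\[
f(y',z')=|B|^{-1}\,\one_I(z')\big(\one_{B'}(y')-|B'|N^{-d}\big).
\]
By the independence of $Y$ and $Z$ and by \eqref{eq:torus}, for every starting point $x'$,
\[
\big|E_{x'}[f(X_t)]\big|\le|B|^{-1}\min\big(1,\,CL^dt^{-d/2}e^{-ct/N^2}\big).
\]
So $\phi(x')=\int_0^\infty E_{x'}[f(X_t)]\,dt$ satisfies $|\phi|\le CL^{1-d}\log N\le L^{-1/2}$. It solves $\mathcal L\phi=-f$, where $\mathcal L$ is the generator of the walk.

Put $\eta=L^{-1/8}$ and $\psi=1\pm L^{3/8}\phi$, so that $|\psi-1|\le\eta$. The process
\[
\psi(X_t)\exp\Big(-\int_0^t\frac{\mathcal L\psi}\psi(X_s)\,ds\Big)=\psi(X_t)\exp\Big(\pm L^{3/8}\int_0^t\frac f\psi(X_s)\,ds\Big)
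\]
is a positive martingale. By the maximal inequality, $\pm\int_0^t(f/\psi)(X_s)\,ds\le\eta$ for all $t$, except with probability $3e^{-L^{1/4}}$. Since $|f/\psi-f|\le2\eta(f_1+f_2)$, the two choices of sign give the claim.
\end{proof}

Together with Proposition~\ref{prop:local} for $n=1$, this has the following consequence.

\begin{corollary}\label{cor:local}
Let $x=(y,z)$ with $0\notin B(x,R)$. With $P$-probability at least $1-e^{-L^c}$, for all finite $t$:
\begin{enumerate}
\item[(i)] if $\olam_t(z)\le u_*-5\delta$ and $X_t\notin B(x,R)$, then $V_t$ is good at $x$;
\item[(ii)] if $\olam_t(z)\ge u_*+5\delta$, then $V_t$ is blocked at $x$.
\end{enumerate}
The same holds under $\widetilde P$ when $z=2R$.
\end{corollary}

\subsection{One box in each of many columns}

Let $0<\alpha<1$. We place columns above the points of the grid
\[
\mathcal C=\big\{M,2M,\dots,([N/M]-1)M\big\}^d\subseteq\T,\qquad M=[N^\alpha\log N].
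\]
Balls of radius $R$ above distinct points of $\mathcal C$ are disjoint and avoid $0$. With $n=|\mathcal C|$, we have
\begin{equation}\label{eq:n}
nM^d\sim N^d,\qquad M^d\Delta\sim\log^dN,\qquad\text{and hence}\qquad n\log N\ll N^d\Delta\ll nL^c .
\end{equation}

\begin{proposition}\label{prop:cost}
Fix $u>0$. Uniformly over points $x_1,\dots,x_n$, one above each point of $\mathcal C$ and at arbitrary heights,
\[
P\Big[\sum_{i=1}^n\lambda_\infty(x_i)\ge un\Big]\le\exp\Big(-(1-3\delta)\,u\,\frac{N^d\Delta}{d+1}\Big).
\]
\end{proposition}

\begin{proof}
Order the points $x_i=(y_i,z_i)$ so that $z_1\le\dots\le z_n$, and let $F_j=\bigcup_{i\le j}B_{x_i}$. For $x=(y,z)$ and $x'=(y',z')$, the Green function of the walk is
\[
G(x,x')=e^{\gamma(z'-z)}\,\widehat G(x,x'),\qquad\widehat G(x,x')=\int_0^\infty p_t(y,y')\,q_t(z'-z)\,dt .
\]
We first show that for every $x\in\EE$,
\begin{equation}\label{eq:Lambda}
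\sum_{x'\in F_n}\widehat G(x,x')\le\Lambda:=(1+2\delta)\,\frac{(d+1)|B|}{M^d\Delta}.
\end{equation}
If the points of $S\subseteq\Z$ are at least $M$ apart, then $\sum_{a\in S}w_t(a)\le1/M+2w_t(0)$. Indeed, discard the first point of $S$ on each side of the origin. At any other point, $w_t$ is at most its average over the $M$ consecutive integers that start there and run towards the origin, and these intervals are disjoint. Lifting each coordinate of $\mathcal C$ to $\Z$, we get for all $y,y'\in\T$
\[
\sum_{i=1}^np_t(y,y_i+y')\le\big(1/M+Ct^{-1/2}\big)^d\le(1+\delta)M^{-d}+Ct^{-d/2}.
\]
We now use \eqref{eq:q}. Times $t\le L^2$ contribute at most $L^2$ to the sum in \eqref{eq:Lambda}. Since $F_n$ is a union of $|B|$ translates of $\{x_1,\dots,x_n\}$, the remaining times contribute at most
\[
|B|\int_{L^2}^\infty\big((1+\delta)M^{-d}+Ct^{-d/2}\big)q_t(0)\,dt\le(1+\delta)\frac{(d+1)|B|}{M^d\Delta}+CL^2 .
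\]
As $L^2=o(\Lambda)$ by \eqref{eq:n}, this proves \eqref{eq:Lambda}.

Let $A_j$ be the total time spent in $F_j$, and start the walk from $x\in B_{x_j}$. No point of $F_j$ is more than $8L$ higher than $x$. In Kac's formula \eqref{eq:kac} the factors $e^{\gamma(z'-z)}$ telescope, so $E_x[A_j^k]\le e^{8\gamma L}k!\Lambda^k\le2\,k!\Lambda^k$. With $\theta=(1-\delta)/\Lambda$, this gives
\[
E_x[e^{\theta A_j}]\le2/\delta\qquad\text{for }x\in B_{x_j}.
\]
From an arbitrary starting point, the time spent in $F_j$ before entering $B_{x_j}$ is at most $A_{j-1}$, where $A_0=0$. The strong Markov property at that entrance therefore yields $E_0[e^{\theta A_j}]\le(2/\delta)E_0[e^{\theta A_{j-1}}]$. By induction and Chebyshev's inequality,
\[
P\big[A_n\ge un|B|\big]\le(2/\delta)^n\exp\Big(-\frac{1-\delta}{1+2\delta}\,u\,\frac{nM^d\Delta}{d+1}\Big).
\]
The claim follows from \eqref{eq:n} and $\frac{1-\delta}{1+2\delta}>1-3\delta$.
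\end{proof}

\section{Denouement}\label{sec:end}

We now prove Theorem~\ref{thm:main}, starting with $\alpha\ge1$.

\begin{proof}[Proof of \eqref{eq:weak} and \eqref{eq:crit}]
Fix $s>0$, and let $t=sN^{2d}$ and $y_0=([N/2],0,\dots,0)\in\T$. With probability tending to $1$, all of the following hold:
\begin{itemize}
\item the walk makes fewer than $N^{3d}$ jumps by time $t$;
\item $Y_t$ is at distance more than $R$ from $y_0$, by \eqref{eq:torus};
\item the conclusions of Corollary~\ref{cor:local} hold at every $x=(y,z)$ with $|z|\le2N^{3d}$ and $0\notin B(x,R)$.
\end{itemize}
We work on this event. If $\max_z\olam_t(z)\le u_*-5\delta$, then $V_t$ is good at $(y_0,z)$ for all $|z|\le2N^{3d}$. By Lemma~\ref{lem:geom}(i) it joins the heights $\pm N^{3d}$, so $\tau_N>t$. If instead $\olam_t(z)\ge u_*+5\delta$ for some $|z|>R$, then $V_t$ is blocked at every point of height $z$, and $\tau_N\le t$ by Lemma~\ref{lem:geom}(ii).

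With $S_s=\sqrt{d+1}\sup_v\LT^\mu(v,s)$, Proposition~\ref{prop:BM} gives
\[
\WW[S_s>u_*+5\delta]\le\liminf_NP[\tau_N\le sN^{2d}]\le\limsup_NP[\tau_N\le sN^{2d}]\le\WW[S_s\ge u_*-5\delta].
\]
We have $\WW[S_s=u_*]=0$ for all but countably many $s$. For $\mu=0$ this follows from Brownian scaling, and for $\mu\ne0$ from absolute continuity. For such $s$, letting $\delta\to0$ shows that $P[\tau_N\le sN^{2d}]$ converges to
\[
\WW[S_s\ge u_*]=\WW\big[\zeta^\mu(u_*/\sqrt{d+1})\le s\big].\qedhere
\]
\end{proof}

For $0<\alpha<1$, write $\Theta=N^d\Delta/(d+1)$. We must show that $\log T_N/\Theta\to u_*$ in probability.

\begin{proof}[Proof of the lower bound in \eqref{eq:strong}]
Put $u_\delta=(1-4\delta)(u_*-4\delta)$. We first show that for every $a\in\Z$,
\begin{equation}\label{eq:slab}
P[V_\infty\text{ contains no path from height }a\text{ to height }a+J]\le e^{-u_\delta\Theta}.
\end{equation}
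On this event, Lemma~\ref{lem:geom}(i) provides points $x_1,\dots,x_n$, one above each point of $\mathcal C$ and with heights in $[a-L,a+J+L]$, at which $V_\infty$ is not good. By \eqref{eq:n} there are at most $N^{5dn}=e^{o(\Theta)}$ possible choices. Fix one.

By Proposition~\ref{prop:local}(ii), each $x_i$ is atypical or has $\lambda_\infty(x_i)>u_*-4\delta$. So either at least $\delta n$ of the points are atypical, or $\sum_i\lambda_\infty(x_i)\ge(1-\delta)(u_*-4\delta)n$. By Propositions~\ref{prop:local}(i) and \ref{prop:cost}, these alternatives have total probability at most
\[
2^ne^{-\delta nL^c}+e^{-(1-3\delta)(1-\delta)(u_*-4\delta)\Theta}.
\]
The first term is negligible by \eqref{eq:n}. Since $(1-3\delta)(1-\delta)>1-4\delta$, the bound \eqref{eq:slab} follows.

Let $K=[e^{(u_\delta-\delta)\Theta}]$, which is much larger than $J$. By \eqref{eq:slab}, Lemma~\ref{lem:junction} and a union bound, the following holds with probability tending to $1$. For every $|a|\le2K$, the interval $(a,a+J]$ contains a junction, and $V_\infty$ contains a path from height $a$ to height $a+J$. There is then an increasing sequence of junctions in $[-2K,2K]$, with gaps at most $J$, that starts below $-K$ and ends above $K$. Consecutive junctions are joined by a path in $V_\infty$, and the vacant sites at each junction form a connected set. Hence $V_\infty$ contains a path from below height $-K$ to above height $K$. The first $K$ steps of the walk stay between these heights, so $T_N>K$. Finally, $u_\delta-\delta\to u_*$ as $\delta\to0$.
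\end{proof}

\begin{proof}[Proof of the upper bound in \eqref{eq:strong}]
Apply Lemma~\ref{lem:reflect} with $u=u_*+6\delta$. With $\widetilde P$-probability tending to $1$, we have $\sigma\le N^{3d}$ and $\olam_\sigma(2R)\ge u_*+5\delta$, and Corollary~\ref{cor:local}(ii) holds at all $N^d$ points of height $2R$. Lemma~\ref{lem:geom}(ii) then gives $\tau_N\le\sigma$. Since $2\gamma k\sim u\Theta$,
\[
P[\tau_N\le N^{3d}]\ge e^{-2\gamma(k-1)}\,\widetilde P[\tau_N\le\sigma\le N^{3d}]\ge e^{-(u_*+7\delta)\Theta}.
\]
By the Markov property and translation invariance, the traces left during successive time intervals of length $N^{3d}$ disconnect $\EE$ independently, each with this probability. With $j=[e^{(u_*+8\delta)\Theta}]$ we obtain
\[
P[\tau_N>jN^{3d}]\le\big(1-e^{-(u_*+7\delta)\Theta}\big)^j\longrightarrow0 .
\]
As $\log N=o(\Theta)$ and $\delta$ is arbitrary, the proof is complete.
\end{proof}

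\begin{remark}
In \cite{LLW24}, the condition $\alpha>1/d$ makes the walk mix in $\T$ between successive visits to a slab, and leaves room for boxes of side larger than $N^{1/d}$. Neither is needed above. Proposition~\ref{prop:regular} concerns only the time accumulated over all visits, and Lemma~\ref{lem:density} only requires the drift to be negligible on the scale $R=N^{o(1)}$. This is why the value $\alpha=1/d$ plays no role.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BS08} I.~Benjamini and A.-S.~Sznitman. Giant component and vacant set for random walk on a discrete torus. \emph{J. Eur. Math. Soc.} 10 (2008), 133--172.

\bibitem{DPRZ06} A.~Dembo, Y.~Peres, J.~Rosen and O.~Zeitouni. Late points for random walks in two dimensions. \emph{Ann. Probab.} 34 (2006), 219--263.

\bibitem{DS06} A.~Dembo and A.-S.~Sznitman. On the disconnection of a discrete cylinder by a random walk. \emph{Probab. Theory Related Fields} 136 (2006), 321--340.

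\bibitem{DRS14} A.~Drewitz, B.~R\'ath and A.~Sapozhnikov. \emph{An Introduction to Random Interlacements}. Springer, 2014.

\bibitem{DGRST23} H.~Duminil-Copin, S.~Goswami, P.-F.~Rodriguez, F.~Severo and A.~Teixeira. Phase transition for the vacant set of random walk and random interlacements. arXiv:2308.07919.

\bibitem{GRS25} S.~Goswami, P.-F.~Rodriguez and Y.~Shulzhenko. Strong local uniqueness for the vacant set of random interlacements. arXiv:2503.14497.

\bibitem{LL10} G.~F.~Lawler and V.~Limic. \emph{Random Walk: A Modern Introduction}. Cambridge University Press, 2010.

\bibitem{Li26} X.~Li. A short proof of the lower bound for disconnection by simple random walk. arXiv:2612.08989.

\bibitem{LLW24} X.~Li, Y.~Liu and Y.~Wang. Sharp asymptotics of disconnection time of large cylinders by simple and biased random walks. arXiv:2409.17900.

\bibitem{MR06} M.~B.~Marcus and J.~Rosen. \emph{Markov Processes, Gaussian Processes, and Local Times}. Cambridge University Press, 2006.

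\bibitem{RT75} J.~Rauch and M.~Taylor. Potential and scattering theory on wildly perturbed domains. \emph{J. Funct. Anal.} 18 (1975), 27--59.

\bibitem{Sto63} C.~Stone. Limit theorems for random walks, birth and death processes, and diffusion processes. \emph{Illinois J. Math.} 7 (1963), 638--660.

\bibitem{Szn09a} A.-S.~Sznitman. Upper bound on the disconnection time of discrete cylinders and random interlacements. \emph{Ann. Probab.} 37 (2009), 1715--1746.

\bibitem{Szn09b} A.-S.~Sznitman. On the domination of random walk on a discrete cylinder by random interlacements. \emph{Electron. J. Probab.} 14 (2009), 1670--1704.

\bibitem{Szn10} A.-S.~Sznitman. Vacant set of random interlacements and percolation. \emph{Ann. of Math. (2)} 171 (2010), 2039--2087.

\bibitem{Szn17} A.-S.~Sznitman. Disconnection, random walks, and random interlacements. \emph{Probab. Theory Related Fields} 167 (2017), 1--44.

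\bibitem{Win08} D.~Windisch. On the disconnection of a discrete cylinder by a biased random walk. \emph{Ann. Appl. Probab.} 18 (2008), 1441--1490.

\end{thebibliography}

\end{document}
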